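\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bn}{\bar{\mathfrak{n}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\tilde{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ree}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newenvironment{proof}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

\title{A Direct Proof of Patterson's Conjecture\\ for Cocompact Groups}
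\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite centre and of real rank
one. Fix a maximal compact subgroup $K$ and a minimal parabolic subgroup $P=MAN$
with $M\subset K$, and put $X=G/K$, $n=\dim X$. Choose a positive vector
$H\in\fa$ and write $a_t=\exp(tH)$. Evaluation at $H$ identifies $\fa_\C^*$ with
$\C$, so that $\rho=\frac12\tr\ad(H)_\fn$. Let $(\sigma,V_\sigma)$ be an
irreducible representation of $M$ with dual $\ts$, and let $\Gamma\subset G$ be
discrete, cocompact and torsion-free. Each $\gamma\ne1$ in $\Gamma$ is conjugate
in $G$ to some $m_\gamma a_{l(\gamma)}\in MA$ with $l(\gamma)>0$, and it is the
$n_\Gamma(\gamma)$-th power of a primitive element. For $\Ree(s)>\rho$ the Selberg
zeta function \cite{fried} is the product over the primitive conjugacy classes
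$$Z_\Gamma(s,\sigma)=\prod_{[\gamma]}\prod_{k=0}^\infty\det\Big(1-e^{-(s+\rho)l(\gamma)}
\Sym^k\big(\Ad(m_\gamma a_{l(\gamma)})_\fn^{-1}\big)\otimes\sigma(m_\gamma)\Big).$$

For $\lambda\in\C$ and $k\ge1$ put $R_k=\C[\eps]/(\eps^k)$. Let
$H^{\sigma,\lambda}_k$ be the $G$-module of right $N$-invariant hyperfunctions $f$
on $G$ with values in $V_\sigma\otimes R_k$ such that
$$f(gma_t)=e^{(\lambda+\eps-\rho)t}\sigma(m)^{-1}f(g).$$
Then $H^{\sigma,\lambda}_{-\omega}:=H_1^{\sigma,\lambda}$ is the space of
hyperfunction vectors of the principal series, and
$\hat H^{\sigma,\lambda}_{-\omega}:=H_2^{\sigma,\lambda}$ is an extension of this
space by itself. Taking the coefficient of $\eps$ identifies it with the extension
constructed in \cite[Section 6.1]{bo95}. (Whether it splits is discussed at the
end of the paper.)

Patterson \cite{patterson} conjectured that the cohomology of $\Gamma$ with
coefficients in the principal series determines the zeros and poles of
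$Z_\Gamma$. Bunke and Olbrich \cite{bo95} established the following form of this
conjecture. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $\lambda\in\C$, and let $V$ be $H^{\sigma,\lambda}_{-\omega}$ or
$\hat H^{\sigma,\lambda}_{-\omega}$. Then all $H^p(\Gamma,V)$ have finite
dimension, and
$$\sum_{p\ge0}(-1)^p\dim H^p(\Gamma,V)=0 .$$
The function $Z_\Gamma(s,\sigma)$ continues meromorphically to $\C$, and
\begin{align*}
\ord_{s=\lambda}Z_\Gamma(s,\sigma)&=-\sum_{p\ge0}(-1)^p\,p\,
   \dim H^p(\Gamma,H^{\sigma,\lambda}_{-\omega})\qquad(\lambda\neq0),\\
\ord_{s=0}Z_\Gamma(s,\sigma)&=-\sum_{p\ge0}(-1)^p\,p\,
   \dim H^p(\Gamma,\hat H^{\sigma,0}_{-\omega}).
\end{align*}
\end{theorem}

In \cite{bo95} the two sides are computed separately and then compared. The left
side is taken from Juhl's theorem \cite{juhl93} (see also \cite{juhl01}), which
expresses it by the $\fn$-cohomology of Harish-Chandra modules. The right side is
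expressed by the $\fn$-cohomology of their maximal globalizations. The comparison
rests on Schmid's globalization theorem \cite{schmid} and ends with a case
distinction on $\sigma$ and $\lambda$. The results on globalizations can also be
derived from a theorem of Kashiwara and Schmid \cite{ks}, see \cite{bo97}. For
generalizations within this representation theoretic framework see
\cite{deitmar,dh}.

We obtain both sides from a single complex. It consists of the forms on
$\Gamma\backslash G/M$ with values in the holomorphic functions on a ball, and it
computes the $\Gamma$-cohomology (Proposition \ref{coh}). The geodesic flow
contracts the ball, so the identity of the complex is homotopic to a smoothing
operator. Near $s=\lambda$ the complex is therefore equivalent to a finite sum of
complexes
$$\C\xrightarrow{\ (s-\lambda)^j\ }\C$$
(Proposition \ref{normal}). A Lefschetz computation shows that the order of
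$Z_\Gamma$ is the alternating sum of the exponents $j$ (Proposition \ref{zeta}).
The Casimir operator shows that $(s-\lambda)^j$ divides $s^2-\lambda^2$
(Proposition \ref{cas}). This gives the theorem and explains the role of
$\lambda=0$.

We use no Harish-Chandra modules, globalization theorems, $\fn$-cohomology or
Selberg trace formula. Nothing about $Z_\Gamma$ is assumed, not even its
continuation. Besides textbook material on Fredholm operators, sheaves and Thom
forms, the proof needs three classical facts: Cartan's Theorem B, the discrete
decomposition of $L^2(\Gamma\backslash G)$, and the value of the Casimir operator
on the principal series.

Several of the ideas are borrowed. Ruelle \cite{ruelle} and Fried \cite{fried}
continued zeta functions by means of the traces of holomorphic contractions. The
cohomological view of the closed orbits goes back to Guillemin \cite{guillemin};
see also \cite{juhl01,tsujii}. Chain contractions given by a flow, and the torsion
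of the resulting finite-dimensional complexes, are studied with microlocal methods
in \cite{dr,cd}. Our smoothing operator is a variant of de Rham's regularization
\cite{derham}. Coefficients in $R_k$ appear in \cite{bo99}, and the duality
argument in Proposition \ref{coh} is modelled on \cite[Section 5.2]{bo95}.

Throughout, $[\ ,\ ]$ is the graded commutator and $\Str$ is the alternating sum
of the traces in the various degrees.

\section{A de Rham complex for the $\Gamma$-cohomology}

\subsection{Definition of the complex}

Let $\bn$ be the sum of the negative root spaces. Give it an $M$-invariant scalar
product for which the root spaces are orthogonal. Let $U\subset\bn_\C$ be the
closed unit ball, and let $W$ be the Fr\'echet space of smooth maps $U\to V_{\ts}$
which are holomorphic in the interior.

If $x\in G$, $z\in\bn$ and $xe^z$ lies in the open Bruhat cell, write
$$xe^z\in e^{x\cdot z}\,m(x,z)\,a_{b(x,z)}N,\qquad
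x\cdot z\in\bn,\quad m(x,z)\in M,\quad b(x,z)\in\R .$$
Consider right $N$-invariant functions $\phi$ on $G$ with
\begin{equation}\label{dual}
\phi(gma_t)=e^{-(s+\rho)t}\,\ts(m)^{-1}\phi(g).
\end{equation}
In the chart $w(z)=\phi(e^z)$ the left regular action on these functions reads
\begin{equation}\label{act}
(\pi_s(x^{-1})w)(z)=e^{-(s+\rho)b(x,z)}\,\ts(m(x,z))^{-1}\,w(x\cdot z).
\end{equation}
Its derivative is a representation $\pi_s$ of $\g$ by first order differential
operators with polynomial coefficients. Thus $\g$ acts on $W$, compatibly with the
action (\ref{act}) of $M$. We have $\pi_s(\xi)=\pi_0(\xi)+s\theta(\xi)$, where
$\theta(\xi)(z)$ is the coefficient of $H$ in
$\Ad(e^{-z})\xi\in(\bn\oplus\fm\oplus\fa\oplus\fn)_\C$. In particular
$\theta(H)=1$.

We call $x$ {\it contracting} if $x\cdot z$, $b(x,z)$ and $\ts(m(x,z))$ extend
holomorphically in $z$ to a neighbourhood of $U$, and $x\cdot U$ lies in the
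interior of $U$. In this case (\ref{act}) defines an operator on $W$. For example,
$a_t$ is contracting for $t>0$, since $a_t\cdot z=\Ad(a_t)z$.

Put $Y=\Gamma\backslash G/M$. Since $K$ is connected, $M$ preserves the
orientations of $\fn$ and $\bn$, and $Y$ is a closed oriented manifold. Let
$$C=[\,C^\infty(\Gamma\backslash G,W)\otimes\Lambda^*(\g/\fm)^*\,]^M$$
be the space of forms on $Y$ with values in the bundle
$\Gamma\backslash G\times_MW$. This bundle has the flat connection
$R_\xi+\pi_s(\xi)$, where $R$ is the right regular representation. Its exterior
derivative is
$$d_s=d_0+s\theta ,$$
where $\theta$ now denotes exterior multiplication by the one-form $\theta$.
Differentiating $d_s^2=0$ gives $[d_s,\theta]=0$.

The local parallel sections are $g\mapsto\pi_s(g^{-1})\phi$, and parallel
transport from $g'$ to $g$ is $\pi_s(g^{-1}g')$. In other words, for real $z$ an
element of $C$ is a form on $G/M$ depending on the parameter $ge^zP\in G/P$, and
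$d_s$ is the ordinary exterior derivative with this parameter held fixed.

\subsection{Homotopies}

Let $v_0$ be the vector field on $Y$ which generates the geodesic flow
$\varphi_t(gM)=ga_{-t}M$. Let $v$ be a vector field uniformly close to $v_0$, and
let $\varphi^v_t$ be its flow.

\begin{lem}\label{flow}
Let $g(t)\in G$ be a lift of an orbit of $v$ with
$g^{-1}\dot g\in\bn\oplus\fa\oplus\fn$. Then $x(t)=g(t)^{-1}g(0)$ is contracting
for $t>0$, and $\Ree b(x(t),z)\ge t/2$ for $z\in U$.
\end{lem}
\begin{proof}
We have $\dot x=\xi(t)x$ with $\xi(t)$ close to $H$. Hence $z(t)=x(t)\cdot z$ is
an integral curve of a time-dependent polynomial vector field close to
$z\mapsto[H,z]$. Along $\partial U$ such a field points strictly inwards. So for
all $z\in U$ the solution exists for $t>0$, lies in the interior of $U$ and is
holomorphic in $z$. Along it $\ts(m)$ solves a linear differential equation, and
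$\dot b=\theta(\xi(t))(z(t))$ is close to $\theta(H)=1$.
\end{proof}

Thus pull-back by $\varphi_t^v$, combined with parallel transport, defines
operators $\Phi^v_t$ on $C$ for $t\ge0$. They are entire functions of $s$, they
commute with $d_s$, and Cartan's formula gives
\begin{equation}\label{cartan}
1-\Phi^v_t=[d_s,h^v_t],\qquad h^v_t:=-\int_0^t\iota_v\Phi^v_u\,du .
\end{equation}
Indeed, for real $z$ these are the usual identities for forms with a parameter,
and they extend to $U$ by analyticity. For $v=v_0$ we omit the superscript.

\subsection{The cohomology of the complex}

By Taylor expansion we may put $s=\lambda+\eps$ in all formulas. This gives a
complex $(C\otimes R_k,d_{\lambda+\eps})$.

\begin{prop}\label{coh}
If the cohomology of $C\otimes R_k$ has finite dimension, then
$$H^p(\Gamma,H_k^{\sigma,\lambda})\cong H^{n-p}(C\otimes R_k)^*
\qquad\mbox{for all }p.$$
\end{prop}
\begin{proof}
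Let $\mathcal A$ be the sheaf on $G/P$ of real analytic
$V_{\ts}\otimes R_k$-valued solutions of (\ref{dual}) with $s=\lambda+\eps$, and
let $E=\mathcal A(G/P)$. We first show that
$H^*(C\otimes R_k)=H^*(\Gamma,E)$.

For $0<r\le 1$ define $C(r)$ like $C\otimes R_k$, but with the ball $rU$. The
operators $h_t$ act on every $C(r)$, and $\Phi_t$ maps $C(r)$ to $C(1)$ if $t$ is
large. By (\ref{cartan}) the restriction $C(1)\to C(r)$ is a homotopy equivalence.
So we may replace $C(1)$ by $\varinjlim_{r\to0}C(r)$.

As $Y$ is compact, this limit is the complex of global sections of the fine
sheaves of forms on $Y$ with values in germs at $z=0$. Parallel transport
identifies each stalk with a stalk of the de Rham complex with a holomorphic
parameter. By the Poincar\'e lemma these sheaves resolve the sheaf $\mathcal F$ of
parallel sections. The lift of $\mathcal F$ to $G/M=X\times G/P$ is the inverse
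image of $\mathcal A$.

Cartan's Theorem B \cite{cartan} states that a coherent analytic sheaf on a closed
real analytic submanifold of a Euclidean space has no higher cohomology. It
applies to $\mathcal A$ on the sphere $G/P$. Hence the higher direct images of
$\mathcal F$ under the proper map $Y\to\Gamma\backslash X$ vanish, and the direct
image is the local system with fibre $E$. Thus
$H^*(C\otimes R_k)=H^*(Y,\mathcal F)=H^*(\Gamma,E)$.

Poincar\'e duality on $\Gamma\backslash X$ gives
$H^{n-p}(\Gamma,E)=H_p(\Gamma,E)$. We compute the homology from a finite
triangulation. The chain groups are finite powers of the (DFS)-space $E$. The
boundaries have finite codimension in the cycles, so they are closed by the open
mapping theorem. By the same theorem and Hahn--Banach, the cohomology of the
topological dual complex is the dual of the homology. Finally,
$H_k^{\sigma,\lambda}$ is the topological dual of $E$, the invariant pairing being
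the coefficient of $\eps^{k-1}$ in $\int_K\langle f,\phi\rangle$.
\end{proof}

\section{Reduction to finite dimensions}

\subsection{A parametrix}

The elements of $C$ are smooth sections of a bundle of finite rank over the
compact manifold with boundary $\Gamma\backslash G\times_MU$. Let $\cH_j$ be the
closure of $C$ in the Sobolev space of order $j$. We call an endomorphism of $C$
{\it smoothing} if it extends to a continuous map $\cH_j\to C$ for some $j$. These
operators form a two-sided ideal among the continuous endomorphisms of $C$.

The inclusion $\cH_{i'}\to\cH_i$ is of trace class when $i'-i$ is large. So a
smoothing operator $B$ is of trace class on every $\cH_i$, $i\ge j$. The cyclicity
of the trace for maps between Hilbert spaces shows that its trace does not depend
on $i$, and that $\Str[B',B]=0$ for every continuous endomorphism $B'$ of $C$.

The operators $\theta$, $\iota_v$ and $\Phi_t^v$ are bounded on $\cH_0$. By Lemma
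\ref{flow} and (\ref{act}) we have
\begin{equation}\label{decay}
\|\Phi^v_t\|_{\cH_0}\le c\,e^{(c-s/2)t}\qquad\mbox{for real } s\ge0,
\end{equation}
where $c$ is independent of $s$ and $t$ and locally uniform in $v$.

Choose a finite-dimensional space of vector fields on $Y$ which contains $v_0$ and
spans every tangent space. On this space the map $v\mapsto\varphi_T^v(y)$ has the
derivative $v'\mapsto Tv'(y)+O(T^2)$. Fix $T>0$ so small that it is a submersion
near $v_0$ for all $y\in Y$. Let $\mu$ be a smooth probability density on this
space with support in a small neighbourhood of $v_0$. (One further smallness
condition is imposed in Subsection \ref{logder}.) Put
$$S_s=\int\Phi^v_T\,d\mu(v),\qquad h_s=\int h^v_T\,d\mu(v).$$

\begin{lem}\label{para}
We have $[d_s,h_s]=1-S_s$, and $S_s$ is an entire family of continuous maps
$\cH_0\to C$. On $\cH_0$ the inverse $(1-S_s)^{-1}$ is meromorphic in $s\in\C$.
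\end{lem}
\begin{proof}
The identity is the average of (\ref{cartan}). In local coordinates
$(S_s\omega)(y,z)$ is an integral over $v$ of a smooth weight times
$\omega(\varphi_T^v(y),z')$. Here $z'$ depends smoothly on $(v,y,z)$ and stays in
a compact subset of the interior of $U$. By the submersion property we can take
$\varphi^v_T(y)$ as part of the variables of integration. Derivatives in $y$ and
$z$ then fall only on the weight and on the second argument of $\omega$. Cauchy's
estimates bound all of them by the $L^2$-norm of $\omega$.

In particular $S_s$ is of trace class on $\cH_0$. By (\ref{decay}) its norm tends
to $0$ as $s\to+\infty$, and the analytic Fredholm theorem applies.
\end{proof}

Let $\zeta\ne0$ lie outside the spectrum of $S_s$. Then
$(\zeta-S_s)^{-1}=\zeta^{-1}(1+S_s(\zeta-S_s)^{-1})$ preserves $C$, and therefore
it commutes with $d_s$. In particular, for $s$ outside a discrete set,
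$\eta_s=h_s(1-S_s)^{-1}$ satisfies $[d_s,\eta_s]=1$. We define the meromorphic
function
$$\tau(s)=\Str(\theta\,\eta_sS_s).$$
Formally it is the logarithmic derivative of the torsion of $(C,d_s)$. We shall
compute it in two ways, by means of the following lemma.

\begin{lem}\label{indep}
Let $1-S_s$ be invertible. Then $\tau(s)=\Str(\theta B)$ for every smoothing
operator $B$ of degree $-1$ with $[d_s,B]=S_s$.
\end{lem}
\begin{proof}
The difference $D=B-\eta_sS_s$ satisfies $[d_s,D]=0$, so $D=[d_s,\eta_sD]$. Since
$[d_s,\theta]=0$, we get $\theta D=-[d_s,\theta\eta_sD]$, and this has supertrace
zero.
\end{proof}

\subsection{The local normal form}

\begin{prop}\label{normal}
Let $\lambda\in\C$. For $s$ near $\lambda$ there is a holomorphic family of
finite-dimensional complexes $(F,\delta_s)$ with the following properties.
\begin{enumerate}
\item There are chain maps $\alpha_s:F\to C$ and $\beta_s:C\to F$ such that
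$\beta_s\alpha_s=1$ and $\alpha_s\beta_s$ is homotopic to $1$. The maps and the
homotopy are holomorphic in $s$.
\item $(F,\delta_s)$ is a direct sum of complexes
$\C\xrightarrow{(s-\lambda)^{j_\nu}}\C$ in degrees $q_\nu$, $q_\nu+1$, where
$j_\nu\ge0$.
\item The function $\tau(s)+(s-\lambda)^{-1}\sum_\nu(-1)^{q_\nu}j_\nu$ is
holomorphic at $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
We drop the index $s$. Integrating over a small circle around $\zeta=1$ which
encloses no other spectral value of $S_\lambda$, put
$$\Pi=\frac1{2\pi i}\oint(\zeta-S)^{-1}d\zeta,\qquad
Q=\frac1{2\pi i}\oint(\zeta-S)^{-1}\frac{d\zeta}{\zeta-1}.$$
These operators are holomorphic near $\lambda$, preserve $C$, and commute with $d$
and $S$. The projection $\Pi$ has finite rank, and $(1-S)Q=1-\Pi$. Hence
$[d,hQ]=1-\Pi$. A holomorphic graded frame of $\Pi C$ gives $F$, $\alpha$, $\beta$
with $\beta\alpha=1$ and $\alpha\beta=\Pi$. With $\delta=\beta d\alpha$ we obtain
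assertion 1.

For $s\ne\lambda$ close to $\lambda$ the complex $C$ is exact, and hence so is
$F$. The germs of holomorphic functions at $\lambda$ form a discrete valuation
ring. By the elementary divisor theorem we can therefore choose the frame so that
assertion 2 holds.

Let $\eta^F$ be the contraction of $F$ given by $(s-\lambda)^{-j_\nu}$ on the
$\nu$-th summand. The smoothing operator $B=\alpha\eta^F\beta+hQS-h\Pi$ satisfies
$$[d,B]=\Pi+(1-\Pi)S-(1-S)\Pi=S .$$
Its last two terms are holomorphic at $\lambda$. By Lemma \ref{indep}, $\tau$
differs from $\Str(\beta\theta\alpha\,\eta^F)$ by a holomorphic function.
Differentiating $\delta=\beta d\alpha$ and $\beta\alpha=1$ in $s$ gives
$\delta'=\beta\theta\alpha+[\delta,\beta\alpha']$. Consequently
$$\Str(\beta\theta\alpha\,\eta^F)=\Str(\delta'\eta^F)+\Str(\beta\alpha')
=\sum_\nu\frac{(-1)^{q_\nu+1}j_\nu}{s-\lambda}+\Str(\beta\alpha').$$
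The last term is holomorphic, and assertion 3 follows.
\end{proof}

\section{The contribution of the closed geodesics}

\subsection{The trace in the fibre}

Taking the logarithmic derivative of the Euler product gives
\begin{equation}\label{logd}
\frac{Z_\Gamma'}{Z_\Gamma}(s,\sigma)=\sum_{[\gamma]\ne1}
\frac{l(\gamma)}{n_\Gamma(\gamma)}\,\chi_s(\gamma),\qquad
\chi_s(\gamma):=\frac{e^{-(s+\rho)l(\gamma)}\tr\sigma(m_\gamma)}
{\det(1-\Ad(m_\gamma a_{l(\gamma)})^{-1}_\fn)} .
\end{equation}

\begin{lem}\label{fibre}
Let $\gamma\in\Gamma$ and $g\in G$ be such that $x=g^{-1}\gamma g$ is contracting.
Then $x$ has a unique fixed point $z_0\in U$. It is real, $ge^{z_0}P$ is the
attracting fixed point of $\gamma$ in $G/P$, and $b(x,z_0)=l(\gamma)$. On the
$L^2$-closure of $W$ we have
$$\tr\big(\theta(\xi)\pi_s(x^{-1})\big)=\theta(\xi)(z_0)\,\chi_s(\gamma),
\qquad \xi\in\g .$$
\end{lem}
\begin{proof}
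The map $\psi(z)=x\cdot z$ strictly contracts the Kobayashi metric of the ball. So
it has a unique fixed point $z_0$, which is attracting. Being the limit of the
iterates of $0$, this point is real. We have $e^{-z_0}xe^{z_0}\in ma_bN$ with
$m=m(x,z_0)$ and $b=b(x,z_0)$. The eigenvalues of $\psi'(z_0)$ are those of
$\Ad(ma_b)$ on $\bn$, that is, those of $\Ad(ma_b)^{-1}$ on $\fn$. Hence $b>0$,
and $\gamma$ is conjugate to $ma_b$.

Our operator has the form $w\mapsto c\cdot(w\circ\psi)$ with a holomorphic matrix
function $c$. It is of trace class, as $\psi(U)$ is a compact subset of the open
ball. After conjugation by an automorphism of the ball we may assume $z_0=0$. The
operator is then triangular for the orthogonal decomposition into homogeneous
polynomials. Its trace is therefore (cf.\ \cite{ruelle})
$$\sum_{k\ge0}\tr c(z_0)\,\tr\Sym^k\psi'(z_0)=\frac{\tr c(z_0)}{\det(1-\psi'(z_0))}.$$
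Now insert (\ref{act}) and use $\tr\ts(m)^{-1}=\tr\sigma(m)$.
\end{proof}

Write $\gamma=g_\gamma m_\gamma a_{l(\gamma)}g_\gamma^{-1}$. On the open set of
those $gM$ to which the lemma applies, $\theta_\gamma(\xi):=\theta(\xi)(z_0)$
defines a one-form. It is invariant under the centralizer $\Gamma_\gamma$, and
$\theta_\gamma(v_0)=-1$. Moreover $g^{-1}g_\gamma\in e^{z_0}P$, so $\theta_\gamma$
is the differential of the function $gM\mapsto-b(g^{-1}g_\gamma,0)$. Thus
$\theta_\gamma$ is closed.

\subsection{The logarithmic derivative}\label{logder}

Let $\cO\subset G$ be the product of $M$ with the exponential of a small open
$M$-invariant ball in $\bn\oplus\fa\oplus\fn$. For $t\ge T$ all $a_t$ map $U$ into
one smaller ball. So we can choose $\cO$ such that every $x\in\cO a_t$, $t\ge T$,
is contracting and satisfies $|b(x,z)-t|\le1$ on $U$. The pairs $(gM,g'M)$ with
$g'^{-1}g\in\cO$ form a tube around the diagonal of $G/M\times G/M$.

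On ordinary forms on $G/M$ consider the operator
$\int(\varphi^v_T\circ\varphi_{-T})^*d\mu(v)$. By the submersion property it has a
smooth $\Gamma$-invariant kernel. We write it as
$$\omega\mapsto\int_{y'}\omega(y')\wedge\kappa(y,y'),$$
with the differentials of $y'$ placed last in the fibre integral. We take the
support of $\mu$ so small that $\kappa$ is supported in the tube. The operator
commutes with $d$ and fixes the constants. Hence $\kappa$ is closed and has fibre
integral one, that is, it is a Thom form of the diagonal.

We recall two facts. An operator of degree zero on the forms of a closed manifold
whose smooth kernel is written in this way has as its supertrace the integral of
the kernel over the diagonal. (Check this on a monomial $dy^I\wedge dy'^J$.) The
pull-back of a Thom form by a proper map transversal to the zero section is
Poincar\'e dual to the preimage of the zero section \cite[\S6]{bt}.

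\begin{prop}\label{zeta}
For large real $s$ the difference
$\tau(s)-(-1)^n\frac{Z_\Gamma'}{Z_\Gamma}(s,\sigma)$ coincides with an entire
function.
\end{prop}
\begin{proof}
{\it Step 1. An integral for $\tau$.}
Let $h_u$ be the homotopy (\ref{cartan}) for $v_0$ at time $u$. We may take
$B=h_uS_s+\eta_s\Phi_uS_s$ in Lemma \ref{indep}. By (\ref{decay}) the second term
tends to zero in the trace norm of $\cH_0$ as $u\to\infty$. Hence
$$\tau(s)=-\int_T^\infty\Str(\theta\,\iota_{v_0}\Phi_{t-T}S_s)\,dt .$$

{\it Step 2. Unfolding.}
On $G/M$ the kernel of $\Phi_{t-T}S_s$ at $y=gM$, $y'=g'M$ is
$\kappa(\varphi_ty,y')\otimes\pi_s(g^{-1}g')$. To obtain the kernel on the
diagonal of $Y$ we put $g'=\gamma^{-1}g$ and sum over $\gamma\in\Gamma$. Define
$$F_\gamma(t,y)=(\varphi_ty,\gamma^{-1}y),\qquad
\cN_\gamma=\{(t,gM)\mid t>T,\ g^{-1}\gamma g\in\cO a_t\}.$$
Then $\cN_\gamma$ is the preimage of the tube under $F_\gamma$. It is empty for
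$\gamma=1$. On $\cN_\gamma$ Lemma \ref{fibre} applies, and it shows that
$|l(\gamma)-t|\le1$. The summand for $\gamma$ in the supertrace is thus
$\chi_s(\gamma)\,\theta_\gamma\wedge\iota_{\partial_t}F_\gamma^*\kappa$. In top
degree we have
$-dt\wedge\theta_\gamma\wedge\iota_{\partial_t}F_\gamma^*\kappa
=\theta_\gamma\wedge F_\gamma^*\kappa$. Collecting conjugate elements, we obtain
$$\tau(s)=\sum_{[\gamma]\ne1}\chi_s(\gamma)\,I_\gamma,\qquad
I_\gamma=\int_{\Gamma_\gamma\backslash\cN_\gamma}\theta_\gamma\wedge F_\gamma^*\kappa ,$$
where $\R\times G/M$ is oriented with $dt$ first. The rearrangement is allowed for
large $s$: the number of terms at time $t$ and the size of $F_\gamma^*\kappa$ grow
at most exponentially in $t$, whereas $|\chi_s(\gamma)|\le c\,e^{-s(t-1)}$.

{\it Step 3. The numbers $I_\gamma$.}
The $I_\gamma$ do not depend on $s$, and each $\chi_s(\gamma)$ is entire. So we
may disregard the finitely many classes with $l(\gamma)\le T+1$. Let
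$l=l(\gamma)>T+1$. Then $t\in[l-1,l+1]$ on $\cN_\gamma$, and the points of $G/M$
which $\gamma$ moves by a bounded distance form a compact set modulo
$\Gamma_\gamma$. Hence $F_\gamma$ induces a proper map from
$\Gamma_\gamma\backslash\cN_\gamma$ to the tube modulo $\Gamma$.

The point $F_\gamma(t,gM)$ lies on the diagonal iff $g^{-1}\gamma g\in Ma_t$. This
means that $t=l$ and that $gM$ lies on the axis $g_\gamma AM/M$. Modulo
$\Gamma_\gamma$ the preimage of the diagonal is therefore one circle, of length
$l/n_\Gamma(\gamma)$. Near the axis use the coordinates
$$y=g_\gamma\exp(\xi)a_{-u}M,\qquad u\in\R,\quad \xi\in\fn\oplus\bn,$$
and orient $G/M$ by $du\wedge d\xi$. With $L=\Ad(m_\gamma a_l)^{-1}$ on
$\fn\oplus\bn$ we have
$$\varphi_ty=(u+t,\xi),\qquad\gamma^{-1}y=(u+l,L\xi).$$
The second point minus the first is $(l-t,(L-1)\xi)$. So $F_\gamma$ is transversal
to the diagonal, and $F_\gamma^*\kappa$ is Poincar\'e dual to the circle,
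co-oriented by $-\det(L-1)\,dt\wedge d\xi$. The form $\theta_\gamma$ is closed and
equals $-du$ along the circle. Since $du\wedge dt=-dt\wedge du$, we find
$$I_\gamma=-\sign\det(L-1)\,\frac{l}{n_\Gamma(\gamma)} .$$
The map $L$ contracts $\fn$, which has dimension $n-1$, and it expands $\bn$
preserving the orientation. Thus $\sign\det(L-1)=(-1)^{n-1}$ and
$I_\gamma=(-1)^nl/n_\Gamma(\gamma)$. Comparison with (\ref{logd}) finishes the
proof.
\end{proof}

\section{The order of the zeta function}

\subsection{A bound for the exponents}

Fix $\lambda\in\C$ and keep the notation of Proposition \ref{normal}.

\begin{prop}\label{cas}
For every $\nu$ the germ $(s-\lambda)^{j_\nu}$ divides $s^2-\lambda^2$. That is,
$j_\nu\le1$ if $\lambda\ne0$, and $j_\nu\le2$ if $\lambda=0$.
\end{prop}
\begin{proof}
Scale the Killing form so that $H$ has length one. Let $\xi_a$, $\xi^a$ be dual
bases of $\g$, and let $\Omega=\sum\xi^a\xi_a$ be the Casimir element. On
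functions satisfying (\ref{dual}) it acts by a scalar $s^2+c_\sigma$, where
$c_\sigma$ does not depend on $s$. Put $D_\xi=R_\xi-\pi_s(\xi)$ and
$\partial_s=\sum_a\iota(\xi^a)D_{\xi_a}$. This operator is $M$-invariant and
anticommutes with $\iota(\fm)$, so it acts on $C$. It satisfies Kuga's identity
(cf.\ \cite[II.2.3]{bw})
\begin{equation}\label{kuga}
[d_s,\partial_s]=R(\Omega)-s^2-c_\sigma .
\end{equation}
To check this, let $e^b$ be exterior multiplication by the $b$-th coordinate form
of the basis $(\xi_a)$. On the full Lie algebra cochain complex we have
$[d_s,\iota(\xi)]=R_\xi+\pi_s(\xi)+\ad^*(\xi)$ and
$[d_s,D_\xi]=\sum_be^bD_{[\xi_b,\xi]}$. Hence
$$[d_s,\partial_s]=R(\Omega)-\pi_s(\Omega)+\sum_a\ad^*(\xi^a)D_{\xi_a}
-\sum_{a,b}\iota(\xi^a)e^bD_{[\xi_b,\xi_a]} .$$
The two sums cancel because $\sum\xi^a\otimes\xi_a$ is invariant and $\tr\ad=0$.

The space $L^2(\Gamma\backslash G)$ is a Hilbert sum of irreducible
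representations \cite[Ch.~1, \S2]{ggps}, and $\Omega$ acts by a scalar on each of
them. Let $E_i$ be the projection onto the first $i$ summands. It commutes with
$R$, so it acts on $C$ and commutes with $d_s$. As it commutes with all
derivatives in $g$ and $z$, we have $E_i\omega\to\omega$ in $C$ for each
$\omega\in C$. Therefore $\beta_\lambda E_i\alpha_\lambda\to1$ on the
finite-dimensional space $F$. Fix $i$ such that the chain map $\beta_sE_i\alpha_s$
is invertible for $s$ near $\lambda$.

On $E_iC$ the operator $R(\Omega)$ is diagonalizable with finitely many
eigenvalues. Hence
$$B_s=(s^2-\lambda^2)\,\partial_s\,(R(\Omega)-s^2-c_\sigma)^{-1}E_i$$
is holomorphic at $\lambda$, and $[d_s,B_s]=(s^2-\lambda^2)E_i$ by (\ref{kuga}).
It follows that
$$[\,\delta_s,\ (\beta_sE_i\alpha_s)^{-1}\beta_sB_s\alpha_s\,]=s^2-\lambda^2 .$$
The diagonal entries of the left side in the $\nu$-th summand are divisible by
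$(s-\lambda)^{j_\nu}$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $p_\nu=n-1-q_\nu$. By Propositions \ref{zeta} and \ref{normal} the logarithmic
derivative of $Z_\Gamma$ continues meromorphically to $\C$, with simple poles and
integer residues. So $Z_\Gamma$ continues meromorphically, and
\begin{equation}\label{order}
\ord_{s=\lambda}Z_\Gamma(s,\sigma)=\sum_\nu(-1)^{p_\nu}j_\nu .
\end{equation}

Now put $s=\lambda+\eps$ in Proposition \ref{normal}. We see that $C\otimes R_k$
is homotopy equivalent to the finite sum of the complexes
$R_k\xrightarrow{\eps^{j_\nu}}R_k$. The kernel and the cokernel of $\eps^{j_\nu}$
both have dimension $\min(j_\nu,k)$. By Proposition \ref{coh} the space
$H^*(\Gamma,H_k^{\sigma,\lambda})$ has finite dimension, and the index $\nu$
contributes $\min(j_\nu,k)$ to its dimension in each of the degrees $p_\nu$ and
$p_\nu+1$. Consequently
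\begin{align*}
\sum_p(-1)^p\dim H^p(\Gamma,H_k^{\sigma,\lambda})&=0,\\
-\sum_p(-1)^p\,p\,\dim H^p(\Gamma,H_k^{\sigma,\lambda})
&=\sum_\nu(-1)^{p_\nu}\min(j_\nu,k).
\end{align*}
By Proposition \ref{cas} the last sum equals (\ref{order}) for $k=1$,
$\lambda\ne0$, and for $k=2$, $\lambda=0$. This proves the theorem.
\hfill$\Box$\medskip

\noindent{\bf Remark.} In \cite{bo95} the extension
$\hat H^{\sigma,\lambda}_{-\omega}$ is called non-trivial. It is always induced
from a non-split extension of $P$-modules. For $\lambda\neq0$ it is also non-split
as a $G$-module, because $\Omega$ acts by $(\lambda+\eps)^2+c_\sigma$, which is
not a scalar. For $\lambda=0$ the word has to be understood in the first sense.
Indeed, for $G=SL(2,\R)$ and trivial $\sigma$ the normalized intertwining
operators $J_s:H^{\sigma,s}_{-\omega}\to H^{\sigma,-s}_{-\omega}$ are holomorphic
at $0$ with $J_0=1$. Then $f(\eps)\mapsto J_{-\eps}f(-\eps)$ is a $G$-endomorphism
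of $\hat H^{\sigma,0}_{-\omega}$ which is $-1$ on the submodule and $1$ on the
quotient, so this extension splits. The formulas of Theorem \ref{main} are not
affected.

\end{document}
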